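\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\title{Symplectic surfaces in ruled manifolds of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all homology classes represented by connected symplectic surfaces in the $n$-fold blow-up of a ruled surface whose base genus is at least an absolute constant times $n$. There is no restriction on the self-intersection or on the symplectic form. In particular, the converse of the symplectic Thom conjecture proposed by Dorfmeister, Li and Wu holds for these manifolds. The main step is a bound on commutator lengths in braid groups which is independent of the number of strands.
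\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic 4-manifold with canonical class $K$ and let $A\in H_2(X;\ZZ)$. A connected embedded symplectic surface in the class $A$ has genus
\[ g_\omega(A)=1+\tfrac12(A^2+K\cdot A). \]
By the symplectic Thom conjecture, proved by Ozsv\'ath and Szab\'o in \cite{OS}, no smooth surface in this class has smaller genus. The existence problem for such surfaces is surveyed in \cite{Li}. Dorfmeister, Li and Wu speculated that area and smooth genus are the only obstructions.

\begin{question}[\cite{DLW}, Speculation 1.10]\label{question}
Suppose that $\omega(A)>0$, that $g_\omega(A)\ge0$, and that $A$ is represented by a connected smoothly embedded surface of genus $g_\omega(A)$. Is $A$ represented by a connected $\omega$-symplectic surface?
\end{question}

In \cite{DLW} the answer is shown to be yes for spheres in irrational ruled manifolds and for spheres of square at least $-4$ in rational manifolds. Earlier, B.-H. Li and T.-J. Li showed in \cite{LL} that suitably reduced classes with $A^2>0$ and $A^2\ge K\cdot A$ in rational and ruled manifolds have connected symplectic representatives. Their surfaces come from Taubes' theory, which needs the second inequality. See \cite{DL} for a recent account.

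In this paper we answer Question \ref{question} for all classes on blow-ups of ruled surfaces of large genus. We do not decide it for arbitrary symplectic 4-manifolds, nor for rational ones.

\subsection{Admissible classes and symplectic surfaces}

Let $\Sigma$ be a Riemann surface of genus $h\ge1$ and let $X_{h,n}$ be the blow-up of $\Sigma\times\CP^1$ at $n\ge1$ points in distinct fibers. Every non-minimal irrational ruled manifold is diffeomorphic to some $X_{h,n}$. Up to a diffeomorphism, each symplectic form on $X_{h,n}$ is deformation equivalent to a K\"ahler form for this complex structure (\cite{LiLiu95}, \cite{LiLiu01}), and we always normalize $\omega$ in this way.

Let $U=[\Sigma\times pt]$ and $F=[pt\times\CP^1]$, and let $E_1,\dots,E_n$ be the exceptional classes. Then $K=-2U+(2h-2)F+\sum E_i$. For
\[ A=dU+yF-\sum_{i=1}^n m_iE_i \]
we set
\begin{equation}\label{eq:R}
R(A)=2g_\omega(A)-2-d(2h-2)=2y(d-1)-\sum m_i(m_i-1).
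\end{equation}
This is the number of branch points that the Riemann--Hurwitz formula predicts for the projection to $\Sigma$.

\begin{definition}
The class $A$ is \textbf{admissible} if $d\ge1$, $0\le m_i\le d$ for all $i$, and $R(A)\ge0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. If $h\ge c_0n$, then Question \ref{question} has a positive answer for every symplectic form $\omega$ on $X_{h,n}$ and every class $A$. More precisely,
\begin{enumerate}[$(1)$]
\item a class with $d\ne0$ is represented by a connected $\omega$-symplectic surface if and only if it is admissible and $\omega(A)>0$;
\item every connected $\omega$-symplectic surface with $d=0$ is a sphere.
\end{enumerate}
\end{theorem}

The classes of the spheres in (2) are listed in \cite{DLW}, so this solves the existence problem completely on these manifolds. The construction behind (1) works for any number of blow-ups, provided that the multiplicities are small in total.

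\begin{theorem}\label{thm:existence}
There is an absolute constant $c_1$ with the following property. Let $A$ be an admissible class on $X_{h,n}$ with $h\ge c_1(1+\frac1d\sum m_i)$. Then $A$ is represented by a connected $\omega$-symplectic surface for every $\omega$ with $\omega(A)>0$. Moreover, the minimal genus of $A$ is $1+d(h-1)+\frac12R(A)$.
\end{theorem}

\begin{example}
The classes $A_y=(8y-1)U+yF-4yE_1$ with $y\ge1$ are admissible, with $R(A_y)=0$ and $A_y^2=-2y$. For $h\ge c_0$ and $\omega(U)\ge\omega(F)$, they are all represented by connected symplectic surfaces in $(X_{h,1},\omega)$. Their Gromov--Taubes dimension $A_y^2-K\cdot A_y$ tends to $-\infty$.
\end{example}

\begin{remark}
The numerical criterion in Theorem \ref{thm:main} fails when $n>16h+32$ (Proposition \ref{prop:sharp}). So a linear lower bound on $h$ is necessary for it. The constants $c_0,c_1$ are effective, but we make no attempt to optimize them.
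\end{remark}

\subsection{Full twists and commutators}

Let $B_d$ be the braid group with generators $\sigma_1,\dots,\sigma_{d-1}$, and let $\Delta_m^2$ be the full twist on the first $m$ strands. The spherical braid group $B_d(S^2)$ is the quotient of $B_d$ by the relation
\begin{equation}\label{eq:sphere}
\sigma_1\cdots\sigma_{d-1}\,\sigma_{d-1}\cdots\sigma_1=1.
\end{equation}
Its abelianization is $\ZZ/(2d-2)$. Theorem \ref{thm:existence} is deduced from the next result.

\begin{theorem}\label{thm:braid}
There is an absolute constant $c_2$ with the following property. Let $d\ge2$, $0\le m_i\le d$ and $R\ge0$, and suppose that $2d-2$ divides $R+\sum_{i=1}^n m_i(m_i-1)$. Then some product of conjugates of $\Delta_{m_1}^2,\dots,\Delta_{m_n}^2$ and of $R$ conjugates of $\sigma_1$ is a product of at most $c_2(1+\frac1d\sum m_i)$ commutators in $B_d(S^2)$.
\end{theorem}

The point is that the bound does not grow with $d$, whereas the word $\Delta_m^2$ has $m(m-1)$ letters. We charge each relation between braids by the number of strands it involves. Relations on few strands can be carried out side by side, so a total charge of $O(d)$ costs only $O(1)$ commutators. We then show that $\Delta_m$ can be put in a normal form at a charge of $O(m)$. For this we place the strands at the points of a lattice square and compare the two ways of cutting the square into triangles.

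\begin{remark}
Saving commutators by displacing supports is an old idea, and we use it in the spirit of Burago, Ivanov and Polterovich \cite{BIP}. Cutting and rearranging rectangles of crossings is the method of Baader's work \cite{Ba} on smooth cobordisms between torus links. Bounds for stable commutator lengths in the closely related hyperelliptic mapping class groups are given in \cite{EK} and \cite{CMS}. The passage from braid factorizations to symplectic surfaces is standard (cf.\ \cite{Mo}, \cite{KK}).
\end{remark}

\section{Weighted relations in braid groups}

In this section we set up the bookkeeping. Section \ref{sec:weights} converts relations of small total weight into commutators. Section \ref{sec:norm} introduces a norm and estimates it on the simplest braids.

We fix $d\ge2$ and regard $B_s\subset B_d$ as the braids on the first $s$ strands. Products are read from left to right, and $g\oplus g'$ denotes two braids placed side by side. The letter $C$ denotes absolute constants, which may change from line to line and never depend on $d$.

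For two total orders $<$ and $<'$ on a set of $s$ elements, let $\beta(<,<')\in B_s$ be the positive permutation braid that takes the first ordering to the second. Two strands cross, once, exactly when their order is inverted. The half twist $\Delta_s$ inverts all pairs. We use two standard facts.
\begin{enumerate}[(P1)]
\item $\beta(<,<')\beta(<',<'')=\beta(<,<'')$ if no pair is inverted by both factors.
\item Reversing both orders conjugates $\beta(<,<')$ by $\Delta_s$.
\end{enumerate}

\subsection{From weights to commutators}\label{sec:weights}

For $g\in B_d$ let $s(g)$ be the least $s\ge1$ with $g\in B_s$. A \textbf{chain} is an element of the free abelian group on the symbols $[g]$, $g\in B_d$. The exponent sum extends linearly to chains.

\begin{definition}
A \textbf{triangle} is a pair $\tau=(g,g')$ of braids. Its \textbf{weight} is $\max(s(g),s(g'))$ and its boundary is $\partial\tau=[g]+[g']-[gg']$. We write $z\equiv_w z'$ if $z-z'$ is a signed sum of boundaries of triangles of total weight at most $w$. We say that $z\equiv z'$ \textbf{at scale} $s$ if $z\equiv_{Cs}z'$.
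\end{definition}

For $g,g'\in B_s$ we have
\[ [gg']\equiv_s[g]+[g'],\qquad [g'gg'^{-1}]\equiv_{2s}[g],\qquad [1]\equiv_10. \]
Hence $[g\oplus g']\equiv[g]+[g']$ at the scale of the total number of strands. More generally, an identity in $B_s$ between products of boundedly many braids gives a relation at scale $s$, in which each factor may be replaced by a conjugate in $B_s$.

\begin{lemma}\label{lem:commutators}
For each $\Lambda$ there is a constant $c(\Lambda)$, independent of $d$, with the following property. Suppose that $z=\sum\epsilon_i[g_i]$ with $\epsilon_i=\pm1$, that $z\equiv_w0$, and that $w+\sum s(g_i)\le\Lambda d$. Then there are conjugates $g_i'$ of $g_i$ such that $\prod (g_i')^{\epsilon_i}$ is a product of at most $c(\Lambda)$ commutators in $B_d$.
\end{lemma}

The order of the factors is irrelevant, since it can be changed by changing the conjugates.

\begin{proof}
Write $z=\sum\eta_\tau\partial\tau$ with $\eta_\tau=\pm1$ and total weight at most $w$. Give the term $g_i$ size $s(g_i)$, and give each triangle size equal to its weight. Every size is at most $d$. Sort the terms and triangles greedily into bins of total size at most $d$, so that a bin contains only terms of one sign or only triangles of one sign. At most $2\Lambda+4$ bins are needed. Within each bin, assign to the members disjoint blocks of consecutive strands of the corresponding sizes.

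A term has one \emph{side}, labeled $g_i$. A triangle $(g,g')$ has three sides, labeled $g$, $g'$ and $gg'$. Give each side the sign with which it occurs in $z-\sum\eta_\tau\partial\tau$. This chain is zero, so the sides can be matched in pairs with equal labels and opposite signs. We realize each side as the braid obtained by shifting its label into the assigned block.

A \emph{slot} is either the set of sides in a bin of terms, or the set of first, second or third sides in a bin of triangles. The sides in a slot $p$ have the same sign and commute. Let $W_p$ be their product. The three slots of a bin of triangles satisfy $W_{p_1}W_{p_2}=W_{p_3}$.

For slots $p,q$ of opposite signs, let $W_{pq}$ be the product of the sides in $p$ that are matched to sides in $q$. Thus $W_p=\prod_qW_{pq}$. The braids $W_{pq}$ and $W_{qp}$ consist of the same labels placed on disjoint intervals of strands. So they are conjugate by a permutation braid that carries each interval to its partner by a translation. For $p$ positive, write $W_{qp}=t_{pq}W_{pq}t_{pq}^{-1}$.

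Now consider
\[ \prod_{\text{bins of terms}}W_p^{\epsilon}\ \cdot\prod_{\text{bins of triangles}}\big(W_{p_1}W_{p_2}W_{p_3}^{-1}\big)^{-\eta}, \]
where $\epsilon$ and $\eta$ are the signs of the bins. The second product is trivial, so this element is a product of conjugates of the $g_i^{\epsilon_i}$. Each slot occurs once, with exponent equal to its sign. After substitution we get a word in the letters $t_{pq}$ and $W_{pq}$, with $p$ positive. Its length $L$ is bounded in terms of $\Lambda$, and every letter has exponent sum zero. Such a word is a product of at most $L/2$ commutators, by induction using $xux^{-1}v=[x,u]\,uv$.
\end{proof}

\subsection{Grids and a norm}\label{sec:norm}

The \textbf{grid} $G(a,b)\in B_{a+b}$ is the positive permutation braid in which the first $a$ strands cross the last $b$ as a block. By (P1) and (P2),
\[ G(a,b+b')=(G(a,b)\oplus1_{b'})(1_b\oplus G(a,b')), \]
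and $G(b,a)$ is conjugate to $G(a,b)$. So $[G(a,b)]$ is symmetric and additive in each variable, up to relations at the scale of the number of strands.

Put $P_k=G(2^k,2^k)$ whenever $2^{k+1}\le d$. Then $P_0=\sigma_1$, the exponent sum of $P_k$ is $4^k$, and $4[P_k]\equiv[P_{k+1}]$ at scale $2^k$. For a chain $z$ define
\[ \|z\|=\min\Big\{w+\sum|n_k|2^k\ :\ z\equiv_w\sum n_k[P_k]\Big\}. \]
This is subadditive, and $\|z\|\le\|z'\|+w$ if $z\equiv_wz'$. We write $\|g\|$ for $\|[g]\|$.

\begin{lemma}\label{lem:carry}
If $z$ has exponent sum zero, then $z\equiv_w0$ with $w\le C\|z\|$.
\end{lemma}

\begin{proof}
We may assume $z=\sum n_k[P_k]$, and must find $w\le C\sum|n_k|2^k$. For $k=0,1,\dots$ in turn, except for the last index, write $n_k=4q+r$ with $|r|\le3$ and $qr\ge0$. Replace $4q[P_k]$ by $q[P_{k+1}]$. This uses weight at most $C|q|2^k$ and lowers $\sum|n_j|2^j$ by at least $2|q|2^k$. So the total weight used is as required. In the end $|n_k|\le3$ for all but the last index, and $\sum n_k4^k=0$. Hence all $n_k$ vanish.
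\end{proof}

\begin{lemma}\label{lem:grid}
If $1\le a+b\le d$, then $\|G(a,b)\|\le C(a+b)$.
\end{lemma}

\begin{proof}
We use induction on $s=a+b$. For $s<2^{10}$ the grid is a product of boundedly many conjugates of $P_0$ in $B_s$.

Otherwise choose $u=2^k$ with $2^{-11}s<u\le2^{-10}s$. Write $a=pu+a'$ and $b=qu+b'$ with $0\le a',b'<u$. Since $p,q<2^{11}$, at scale $s$ we have
\[ [G(a,b)]\equiv pq[P_k]+[G(a',qu)]+[G(b',a)]. \]
Each of the last two grids has the form $G(t,l)$ with $t<u$ and $t+l\le s$. Writing $l=32l'+l''$ with $0\le l''<32$, we get at scale $s$
\[ [G(t,l)]\equiv32[G(t,l')]+[G(t,l'')]\equiv[G(32t,l')]+[G(t,l'')]. \]
Both grids on the right have at most $s/16$ strands. Thus $\|G(a,b)\|$ is at most $Cs$ plus the norms of at most four nontrivial grids, which have at most $s/4$ strands in total. This closes the induction.
\end{proof}

\section{Half twists have linear norm}

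The goal of this section is the following estimate, from which we derive Theorem \ref{thm:braid} in Section \ref{sec:proofbraid}.

\begin{prop}\label{prop:twist}
If $1\le m\le d$, then $\|\Delta_m\|\le Cm$.
\end{prop}

The obvious approach uses
\begin{equation}\label{eq:split}
\Delta_{a+b}=(\Delta_a\oplus\Delta_b)\,G(a,b)
\end{equation}
to halve $m$ repeatedly. It gives only $Cm\log m$, which would make the base genus depend on the class. Instead we express $\Delta_m$ through shuffles, for which halving is more efficient.

\subsection{Shuffles}

For $a\in\ZZ_{\ge0}^N$ let $|a|$ be the sum of the entries and let $\bar a$ be the reversed sequence. Given $a,b\in\ZZ_{\ge0}^N$, take ordered sets $X_j$ and $Y_j$ of sizes $a_j$ and $b_j$. The \textbf{shuffle} $S(a,b)\in B_{|a|+|b|}$ is the positive permutation braid from the order $X_1\cdots X_NY_1\cdots Y_N$ to the order $X_1Y_1\cdots X_NY_N$. By (P2),
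\begin{equation}\label{eq:reverse}
S(\bar b,\bar a)\text{ is conjugate to }S(a,b).
\end{equation}
We are interested in the antisymmetric chain
\[ \Omega(a,b)=[S(a,b)]-[S(b,a)]. \]

\begin{lemma}\label{lem:shuffle}
The following hold at the scale of the total number of strands.
\begin{enumerate}[$(1)$]
\item $\Omega(a+b,c)\equiv\Omega(a,c)+\Omega(b,c)$, and similarly in the second variable.
\item If $a=(a',a'')$ and $b=(b',b'')$ are concatenations, with $a'$ and $b'$ of the same length, then
\[ \Omega(a,b)\equiv\Omega(a',b')+\Omega(a'',b'')+[G(|a''|,|b'|)]-[G(|b''|,|a'|)]. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Three families can be interleaved by starting with the first two or with the last two. By (P1),
\[ (S(a,b)\oplus1)\,S(a+b,c)=(1\oplus S(b,c))\,S(a,b+c). \]
Applying this to $(a,b,c)$, $(a,c,b)$ and $(c,a,b)$ gives
\begin{align*}
[S(a,b)]+[S(a+b,c)]&\equiv[S(b,c)]+[S(a,b+c)],\\
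[S(a,c)]+[S(a+c,b)]&\equiv[S(c,b)]+[S(a,b+c)],\\
[S(c,a)]+[S(a+c,b)]&\equiv[S(a,b)]+[S(c,a+b)].
\end{align*}
The first line minus the second plus the third is (1). The second variable follows by antisymmetry.

For (2), first move the strands counted by $a''$ past those counted by $b'$, and then shuffle the two halves separately. This gives
\[ S(a,b)=(1_{|a'|}\oplus G(|a''|,|b'|)\oplus1_{|b''|})\,(S(a',b')\oplus S(a'',b'')). \]
Subtract the corresponding relation for $S(b,a)$.
\end{proof}

Let $u_N=(0,1,\dots,N-1)$ and $v_N=(N,N-1,\dots,1)$, so that $|u_N|+|v_N|=N^2$.

\begin{lemma}\label{lem:parabola}
Let $N$ be a power of $2$ and let $k\ge1$ be an integer with $kN^2\le d$. Then $\|\Omega(ku_N,kv_N)\|\le CkN^2$.
\end{lemma}

\begin{proof}
We use induction on $N$, for all $k$ at once. For $N=1$ both shuffles are trivial and the chain is zero.

Since $u_N+v_N$ is the constant sequence $N$, we have
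\[ u_{2N}=(u_N,\,2u_N+v_N),\qquad v_{2N}=(u_N+2v_N,\,v_N). \]
Put $u=ku_N$, $v=kv_N$ and $s=k(2N)^2$. By Lemma \ref{lem:shuffle} and $\Omega(u,u)=\Omega(v,v)=0$, there are grids $G,G'$ on at most $s$ strands such that, at scale $s$,
\begin{align*}
\Omega(ku_{2N},kv_{2N})-[G]+[G']&\equiv\Omega(u,u+2v)+\Omega(2u+v,v)\\
&\equiv4\,\Omega(u,v)\equiv\Omega(2ku_N,2kv_N).
\end{align*}
The last chain involves only $2kN^2=s/2$ strands. With Lemma \ref{lem:grid} we get
\[ \|\Omega(ku_{2N},kv_{2N})\|\le Cs+\|\Omega(2ku_N,2kv_N)\|, \]
which closes the induction.
\end{proof}

\subsection{Cutting a square in two ways}

Let $P\subset\ZZ^2$ be finite. For an angle $\phi$, let $<_\phi$ be the order on $P$ given by the function $p\mapsto\det(e_{\phi-\epsilon},p)$, where $e_\psi=(\cos\psi,\sin\psi)$ and $\epsilon>0$ is small. For $\phi<\psi\le\phi+\pi$ put
\[ \beta_P(\phi,\psi)=\beta(<_\phi,<_\psi). \]
This braid inverts exactly the pairs whose difference has direction in $[\phi,\psi)$ modulo $\pi$. It has the following properties.
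\begin{itemize}
\item $\beta_P(\phi,\psi)\beta_P(\psi,\chi)=\beta_P(\phi,\chi)$ for $\psi<\chi\le\phi+\pi$, and $\beta_P(0,\pi)=\Delta_{|P|}$.
\item It is unchanged if $P$ is translated, or if an element of $SL_2(\ZZ)$ acts on both $P$ and the two directions.
\item $\beta_{-P}(\phi,\psi)$ is conjugate to $\beta_P(\phi,\psi)$, by (P2).
\end{itemize}

Let $T_N=\{(i,j)\in\ZZ_{\ge0}^2: i+j<N\}$ and $\theta_N=\beta_{T_N}(0,\pi/2)$. The map $(i,j)\mapsto(-j,i+j)$ takes $T_N$ to a translate of $-T_N$. It acts on directions by $0\mapsto\pi/2\mapsto3\pi/4\mapsto\pi$. Hence $\beta_{T_N}(\pi/2,3\pi/4)$ and $\beta_{T_N}(3\pi/4,\pi)$ are conjugate to $\theta_N$. At scale $|T_N|$ we obtain
\begin{equation}\label{eq:triangle}
[\beta_{T_N}(0,3\pi/4)]\equiv2[\theta_N],\qquad[\Delta_{|T_N|}]\equiv3[\theta_N].
\end{equation}

\begin{lemma}\label{lem:square}
Let $N\ge2$ with $N^2\le d$, and write $u=u_N$, $v=v_N$, $G=G(|u|,|v|)$. At scale $N^2$,
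\[ [\Delta_{N^2}]\equiv6\,\Omega(u,v)-2[G]. \]
\end{lemma}

\begin{proof}
Let $Q=\{0,\dots,N-1\}^2$, $\Theta=\beta_Q(0,\pi/2)$ and $\vartheta=[\theta_N]+[\theta_{N-1}]$. The order $<_0$ is the \emph{row order} $<_r$, by increasing $j$ and then increasing $i$. The order $<_{\pi/2}$ is the \emph{column order} $<_c$, by decreasing $i$ and then increasing $j$.

Given a partition $Q=X\sqcup Y$, let $<_r^*$ and $<_c^*$ be the orders that put $X$ before $Y$ and agree with $<_r$ and $<_c$ on each part. Then
\[ \beta(<_r^*,<_c^*)=\beta_X(0,\pi/2)\oplus\beta_Y(0,\pi/2)=:\Theta^*. \]
Let $I_r$ be the set of $(p,q)\in X\times Y$ with $q<_rp$, and define $I_c$ in the same way. We write $q-p=(\xi,\zeta)$. All relations below are at scale $N^2$.

\textbf{First cut:} $X=\{i+j<N\}$. Here $X=T_N$ and $Y$ is a translate of $-T_{N-1}$, so $[\Theta^*]\equiv\vartheta$. For $(p,q)\in X\times Y$ we have $\xi+\zeta>0$. So $q<_rp$ forces $\zeta<0$, hence $\xi>0$ and $q<_cp$. Thus $I_r\subset I_c$, and (P1) gives
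\[ \beta(<_r^*,<_r)\,\Theta=\beta(<_r^*,<_c)=\Theta^*\,\beta(<_c^*,<_c). \]
In each row and each column, the part in $X$ comes first. The parts of the rows in $X$ and $Y$ have lengths $v$ and $u$. Those of the columns have lengths $\bar v$ and $\bar u$. So $\beta(<_r^*,<_r)=S(v,u)$ and $\beta(<_c^*,<_c)=S(\bar v,\bar u)$. The latter is conjugate to $S(u,v)$ by \eqref{eq:reverse}. Therefore
\begin{equation}\label{eq:cut1}
[\Theta]\equiv\vartheta+\Omega(u,v).
\end{equation}

\textbf{Second cut:} $X=\{j\le i\}$. The shear $(i,j)\mapsto(i+j,j)$ takes $T_N$ to $X$ and $T_{N-1}$ to a translate of $-Y$. It takes the directions $0,3\pi/4$ to $0,\pi/2$. So $[\Theta^*]\equiv2\vartheta$ by \eqref{eq:triangle}. For $(p,q)\in X\times Y$ we have $\zeta>\xi$. So $q<_rp$ forces $\zeta\le0$, hence $\xi<0$ and $p<_cq$. Thus $I_r\cap I_c=\emptyset$, and (P1) gives
\[ \Theta=\beta(<_r,<_r^*)\,\Theta^*\,\beta(<_c^*,<_c). \]
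The parts of the columns in $X$ and $Y$ have lengths $v$ and $u$, with $X$ first. So the last factor is $S(v,u)$. The parts of the rows in $Y$ and $X$ have lengths $u$ and $v$, with $Y$ first. So $S(u,v)\,\beta(<_r,<_r^*)=G$ by (P1). Therefore
\begin{equation}\label{eq:cut2}
[\Theta]\equiv2\vartheta+[G]-\Omega(u,v).
\end{equation}

Comparing \eqref{eq:cut1} and \eqref{eq:cut2}, we find $\vartheta\equiv2\Omega(u,v)-[G]$. Finally $|T_N|=|v|$ and $|T_{N-1}|=|u|$, so \eqref{eq:split} and \eqref{eq:triangle} give $[\Delta_{N^2}]\equiv3\vartheta+[G]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
If $m$ is a power of $4$, the estimate follows from Lemmas \ref{lem:square}, \ref{lem:parabola} and \ref{lem:grid}; the case $m=1$ is trivial. Otherwise let $a$ be the largest power of $4$ below $m$. By \eqref{eq:split} and Lemma \ref{lem:grid}, $\|\Delta_m\|\le Cm+\|\Delta_{m-a}\|$. Since $m-a<3m/4$, the result follows by induction.
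\end{proof}

\subsection{Proof of Theorem \ref{thm:braid}}\label{sec:proofbraid}

Let $\delta=\sigma_1\cdots\sigma_{d-1}=G(1,d-1)$. We have the standard identity
\[ \delta^k=(\Delta_k^2\oplus1_{d-k})\,G(k,d-k),\qquad0\le k\le d: \]
the first $k$ strands cross the others once and each other twice. So $\|\delta^k\|\le Cd$ for $0\le k\le2d$. In $B_d(S^2)$, relation \eqref{eq:sphere} gives $\Delta_d\delta\Delta_d^{-1}=\sigma_{d-1}\cdots\sigma_1=\delta^{-1}$. Hence $\delta^{2k}=[\delta^k,\Delta_d]$ is a single commutator there.

Discard the $m_i\le1$, whose full twists are trivial. Split the others into batches $J_1,\dots,J_L$ such that $\sum_{i\in J_t}m_i\le d$ and $L\le1+\frac2d\sum m_i$. Let $M_t$ be the sum of $m_i(m_i-1)$ over the first $t$ batches, and write
\[ M_t=(2d-2)k_t-r_t,\qquad0\le r_t<2d-2. \]
Since $M_t-M_{t-1}\le d(d-1)$, we have $0\le2(k_t-k_{t-1})\le d+1$. Let $\nu_t$ be the initial segment of length $r_t$ of the word $\delta^2$; in particular $\nu_0=1$. It is a product of at most two grids, so $\|\nu_t\|\le Cd$.

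The chain
\[ z_t=\sum_{i\in J_t}[\Delta_{m_i}^2]+[\nu_t]-[\nu_{t-1}]-[\delta^{2(k_t-k_{t-1})}] \]
has exponent sum zero. By Proposition \ref{prop:twist} we have $\|z_t\|\le Cd$, and the sizes $s(\cdot)$ of its terms add up to at most $4d$. So Lemmas \ref{lem:carry} and \ref{lem:commutators} apply with an absolute $\Lambda$. Put $c=c(\Lambda)$.

Deleting a commutator from a product changes the commutator length by at most one. We pass to $B_d(S^2)$ and delete the conjugate of the even power of $\delta$. We find that
\[ (\nu_{t-1}'')^{-1}\,\Pi_t\,\nu_t' \]
is a product of at most $c+1$ commutators. Here $\Pi_t$ is a product of conjugates of the $\Delta_{m_i}^2$, $i\in J_t$, and $\nu_t',\nu_t''$ are conjugates of $\nu_t$.

Multiply these elements for $t=1,\dots,L$ and delete the commutators $\nu_t'(\nu_t'')^{-1}$ for $t<L$. Then $\Pi_1\cdots\Pi_L\nu_L'$ is a product of at most $(c+2)L$ commutators. The braid $\nu_L'$ is a product of $r_L$ conjugates of $\sigma_1$. By hypothesis $R\ge0$ and $R\equiv r_L\pmod{2d-2}$, so $R=r_L+(2d-2)j$ with $j\ge0$. Appending $j$ copies of the trivial word \eqref{eq:sphere} finishes the proof. \qed

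\section{Symplectic surfaces in $X_{h,n}$}

This section contains the proofs of Theorems \ref{thm:existence} and \ref{thm:main}. We construct the surfaces in Section \ref{sec:construct} and show that there are no further classes in Section \ref{sec:necessary}. Section \ref{sec:sharp} treats the case of many blow-ups. We use the following results, numbered as in the arXiv version of \cite{DLW}.

\begin{theorem}[\cite{DLW}, Theorems 1.3 and 1.9]\label{thm:DLW}
Let $(X,\omega)$ be a closed symplectic 4-manifold with $b^+=1$, and suppose $\omega(A)>0$.
\begin{enumerate}[$(1)$]
\item If $A$ is represented by a connected $\omega'$-symplectic surface for some $\omega'$ deformation equivalent to $\omega$, then it is represented by a connected $\omega$-symplectic surface.
\item If $X$ is irrational ruled, $g_\omega(A)=0$ and $A$ is represented by a smoothly embedded sphere, then $A$ is represented by an $\omega$-symplectic sphere.
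\end{enumerate}
\end{theorem}

We also need Kneser's inequality \cite{Kn}. If a closed connected oriented surface of genus $g$ maps to $\Sigma$ with degree $d\ne0$, then
\begin{equation}\label{eq:kneser}
2g-2\ge|d|(2h-2).
\end{equation}

\subsection{Admissible classes are symplectic}\label{sec:construct}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Take $c_1=c_2+1$. Let $\pi:X_{h,n}\to\Sigma$ be the projection and let $(z_i,w_i)$ be the blown-up points. We first build a smooth surface $V$ in the class $A$.

Suppose $d\ge2$ and put $R=R(A)$. Choose disjoint holomorphic coordinate disks $\{|z|<2\}$ in $\Sigma$, centered at $z_1,\dots,z_n$ and at $R$ further points. Over each disk choose an affine coordinate $w$ on $\CP^1$, with $w_i=0$ over the $i$-th disk.
\begin{itemize}
\item Over the $i$-th disk take the $m_i$ lines $w=\lambda z$ with $\lambda^{m_i}=1$, together with the sheets $w=3j$ for $1\le j\le d-m_i$.
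\item Over each of the other disks take the curve $w^2=z$, together with the sheets $w=3j$ for $1\le j\le d-2$.
\end{itemize}
The braid monodromies of these models around $|z|=1$ are conjugate to $\Delta_{m_i}^2$ and $\sigma_1$, respectively.

Let $\Sigma^\circ$ be the complement of the disks $\{|z|<1\}$. By \eqref{eq:R}, Theorem \ref{thm:braid} applies. It gives a product of conjugates of these monodromies that equals a product of at most $h-1$ commutators. This defines a homomorphism $\pi_1(\Sigma^\circ)\to B_d(S^2)$ with the prescribed conjugacy classes on the boundary. We send the two generators of an unused handle to $\delta$ and $1$, so that the monodromy permutes the strands transitively.

The surface $\Sigma^\circ$ is homotopy equivalent to a graph. So the homomorphism is induced by a smooth map from $\Sigma^\circ$ to the space of unordered $d$-point configurations in $\CP^1$. After a homotopy, this map agrees with the models near the boundary. Its graph and the models form a surface in $\Sigma\times\CP^1$. Let $V\subset X_{h,n}$ be the proper transform.

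Then $V$ is embedded and connected, with $V\cdot F=d$ and $V\cdot E_i=m_i$. It is a complex curve over the disks and an unbranched covering over $\Sigma^\circ$. The map $\pi|_V$ has exactly $R$ simple branch points.

Fix K\"ahler forms $\omega_0$ on $X_{h,n}$ and $\omega_\Sigma$ on $\Sigma$. For $t\ge0$ the form $\omega_t=\omega_0+t\pi^*\omega_\Sigma$ is K\"ahler, so it is positive on $V$ over the disks. Over the compact set $\Sigma^\circ$, the form $\pi^*\omega_\Sigma$ is an area form on $V$. Hence $V$ is $\omega_t$-symplectic for large $t$. The adjunction and Riemann--Hurwitz formulas give $R([V])=R$. Since $d\ge2$, formula \eqref{eq:R} determines the coefficient of $F$, and $[V]=A$.

If $d=1$, take a smooth map $\Sigma\to\CP^1$ of degree $y$ that is constant near each $z_i$, with value $w_i$ exactly when $m_i=1$. The proper transform $V$ of its graph represents $A$. It is $\omega_t$-symplectic for large $t$ by the same argument.

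In both cases $V$ has minimal genus by \cite{OS}. Theorem \ref{thm:DLW} (1) gives a representative for every $\omega$ with $\omega(A)>0$.
\end{proof}

\subsection{The smooth genus forces admissibility}\label{sec:necessary}

Put $c_0=2c_1$. If $h\ge c_0n$, then Theorem \ref{thm:existence} applies to every admissible class, since $\sum m_i\le nd$. The classes $E_i$ and $F-E_i$ are exceptional for every form in our deformation class. In particular $0<\omega(E_i)<\omega(F)$.

\begin{prop}\label{prop:necessary}
Let $h\ge c_0n$ and let $A$ satisfy the hypotheses of Question \ref{question}. Then either $A$ is admissible, or $d=0$ and $g_\omega(A)=0$.
\end{prop}

\begin{proof}
\textbf{Case (1):} $d\ge1$. Inequality \eqref{eq:kneser} says that $R(A)\ge0$. Suppose that some $m_i$ lies outside $[0,d]$. Then $A\cdot E<0$ for $E=E_i$ or $E=F-E_i$.

The reflection $A\mapsto A+2(A\cdot E)E$ is induced by a diffeomorphism, since $E$ is the class of a $(-1)$-sphere (see \cite{LL}). It preserves $d$ and increases $g_\omega$ by $|A\cdot E|$. It replaces $m_i$ by $-m_i$ or $2d-m_i$, and so brings $m_i$ closer to $[0,d]$. After finitely many reflections we reach an admissible class $A'$ with $g_\omega(A')>g_\omega(A)$.

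By Theorem \ref{thm:existence}, the minimal genus of $A'$ is $g_\omega(A')$. But $A'$ is the image of $A$ under a diffeomorphism, so it has a representative of genus $g_\omega(A)$. This contradiction shows that $A$ is admissible.

\textbf{Case (2):} $d\le-1$. Put $B=-A$. By \eqref{eq:kneser},
\[ B^2-K\cdot B=2g_\omega(A)-2\ge0. \]
Whenever $B\cdot E=-k<0$ for $E=E_i$ or $E=F-E_i$, replace $B$ by $B-kE$. This makes $B\cdot E=0$, lowers the area, and increases $B^2-K\cdot B$ by $k^2-k\ge0$. We arrive at a class $B'=d'U+y'F-\sum m_i'E_i$ with $d'=-d$, $0\le m_i'\le d'$ and $\omega(B')\le\omega(B)<0$. It satisfies
\[ 0\le B'^2-K\cdot B'=2y'(d'+1)-d'(2h-2)-\sum m_i'(m_i'+1). \]
Hence
\[ 2d'y'\ge\sum\frac{d'(m_i'+1)}{d'+1}\,m_i'\ge\sum m_i'^2, \]
that is, $B'^2\ge0$. We also have $B'\cdot F>0$, $F^2=0$ and $\omega(F)>0$. Since $b^+=1$, the light cone lemma gives $\omega(B')>0$. So this case does not occur.

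\textbf{Case (3):} $d=0$. Here $g_\omega(A)=1-y-\frac12\sum m_i(m_i-1)$. If $g_\omega(A)\ge1$, then
\[ \omega(A)\le-\sum\Big(\tfrac12m_i(m_i-1)\,\omega(F)+m_i\,\omega(E_i)\Big)\le0. \]
Indeed, each bracket is non-negative, because $\frac12m_i(m_i-1)\ge|m_i|$ when $m_i<0$. Thus $g_\omega(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ satisfy the hypotheses of Question \ref{question}. By Proposition \ref{prop:necessary}, either Theorem \ref{thm:existence} or Theorem \ref{thm:DLW} (2) provides a connected symplectic representative. Conversely, the class of a connected symplectic surface satisfies these hypotheses. So (1) and (2) follow from Proposition \ref{prop:necessary} and Theorem \ref{thm:existence}.
\end{proof}

\subsection{Many blow-ups}\label{sec:sharp}

Finally we show that admissibility is not sufficient when $n$ is large compared with $h$. The argument is the branched cover method of Rokhlin \cite{Ro}.

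\begin{prop}\label{prop:sharp}
If $n>16h+32$, then $X_{h,n}$ has admissible classes $A$ that are not represented by a connected smooth surface of genus $g_\omega(A)$. They have positive area for suitable K\"ahler forms.
\end{prop}

\begin{proof}
Let $m$ be large and even. Take $d=2m$ and all $m_i=m$, and let $y$ be the least even integer with $R=R(A)\ge0$. Below, $O(1)$ may depend on $h$ and $n$ but not on $m$. We have $R<8m$ and $2y=nm/2+O(1)$, so
\[ A^2=R+2y-nm=R-nm/2+O(1). \]
Also $\omega_t(A)>0$ for large $t$.

Suppose $V$ represents $A$ and has genus $g=g_\omega(A)$, so that $2g-2=4m(h-1)+R$. Since $A$ is divisible by $2$, there is a double cover $Y\to X=X_{h,n}$ branched along $V$. Its signature is $-2n-A^2/2$ and its Euler number is $2g+O(1)$.

The space $H_1(X-V;\ZZ/2)$ has dimension at most $2h+1$. So the transfer sequence of the double cover gives $b_1(Y)\le4h+2$, and hence $b_2(Y)=2g+O(1)$. As the signature is at most $b_2(Y)$,
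\[ nm/4\le4m(h-1)+\tfrac32R+O(1)\le(4h+8)m+O(1). \]
For large $m$ this contradicts $n>16h+32$.
\end{proof}

These classes have no smooth representative of the adjunction genus, so they do not give a negative answer to Question \ref{question}. Whether it holds on $X_{h,n}$ for $h<c_0n$ remains open.

\end{document}
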